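\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Brunn-Minkowski inequality for dual quermassintegrals]{An Elementary Proof of the Brunn-Minkowski Inequality for Dual Quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52A40}
\keywords{Convex body, dual quermassintegrals, Brunn-Minkowski inequality, Gaussian measure, (B)-theorem, fiber symmetrization.}

\begin{abstract}
We give a short proof of the Brunn-Minkowski inequality for the dual quermassintegrals $\wt V_q$, $0<q\le n$, of origin-symmetric convex bodies, which was conjectured by Lutwak and proved by Sadovsky and Zhang. The proof uses only calculus and the classical Brunn-Minkowski inequality, applied to the sections of a product of two bodies. It needs no smoothness or approximation, and it also gives the equality cases.
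\end{abstract}

\maketitle

\section{Introduction}

The dual Brunn-Minkowski theory began with Lutwak's work \cite{lutwak} on dual mixed volumes, in which sections of convex bodies take the role that projections have in the classical theory \cite{schneider}. Its basic functionals are the dual quermassintegrals. Let $K\subseteq\rn$ be a convex body, by which we mean a compact convex set with the origin in its interior, and let $\rho_K(u)=\max\{r\ge0: ru\in K\}$. For $q>0$, the $q$-th dual quermassintegral of $K$ is
\begin{equation}\label{eq:def}
\wt V_q(K)=\frac1n\int_{\sn}\rho_K^q(u)\,du=\frac qn\int_K|x|^{q-n}\,dx .
\end{equation}
It is monotone under inclusion and homogeneous of degree $q$, and $\wt V_n$ is the volume. For an integer $1\le j<n$, the number $\wt V_j(K)$ is a constant multiple of the mean volume of the $j$-dimensional central sections of $K$. Lutwak predicted that these means behave like the volume under Minkowski addition (see \cite[Conjecture 1]{SZ}).

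\begin{conj}[Lutwak]
For $j=2,\dots,n-1$, the functional $\wt V_j^{1/j}$ is superadditive on origin-symmetric convex bodies, and it is additive only on pairs of dilates.
\end{conj}

Sadovsky and Zhang \cite[Theorem 2]{SZ} proved the inequality for all real indices $0<q\le n$ and left the equality cases as a problem, which was recently settled by Hu \cite[Theorem A.1]{hu}. The range $q\le1$ is due to Xi and Zhang \cite{XZ}. The purpose of this note is to give an elementary proof of the complete statement.

\begin{thm}\label{thm:BM}
If $0<q\le n$ and $K,L\subseteq\rn$ are origin-symmetric convex bodies, then
\begin{equation}\label{eq:BM}
\wt V_q(K+L)^{\frac1q}\ge \wt V_q(K)^{\frac1q}+\wt V_q(L)^{\frac1q}.
\end{equation}
Equality holds if and only if $L=rK$ for some $r>0$.
\end{thm}

The difficulty is that the density $|x|^{q-n}$ is not log-concave when $q<n$. The proof in \cite{SZ} regularizes the bodies and the density, and then estimates a second variation. It uses a Neumann problem and the weighted Reilly formula, following Kolesnikov-Milman \cite{KM} and Kolesnikov-Livshyts \cite{KL}, and its decisive ingredient is a spectral estimate of Cordero-Erausquin and Rotem \cite{CR23}. The functional version of this method, due to Cordero-Erausquin and Eskenazis \cite{CE}, and Hu's treatment of equality also depend on \cite{CR23}.

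We use none of these tools. We write $|x|^{q-n}$ as a mixture of Gaussians and deduce Theorem \ref{thm:BM} from the inequality
\begin{equation}\label{eq:intro}
\int_K e^{-a|x|^2}dx\int_L e^{-b|x|^2}dx\le\Big(\int_{\frac12(K+L)}e^{-\sqrt{ab}\,|x|^2}dx\Big)^2,\qquad a,b>0 .
\end{equation}
To prove \eqref{eq:intro}, we regard its left side as an integral over $K\times L$. One symmetrization of this product replaces $a$ and $b$ by their harmonic and arithmetic means. Origin-symmetry allows the step to be repeated, and the iterated means converge to $\sqrt{ab}$. The first step is strict unless $K=L$, which accounts for the equality cases.

Inequality \eqref{eq:intro} itself is known. For $K=L$ it is the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, and for two bodies it is a form of the bilinear (B)-theorem of Milman, Nakamura and Tsuji \cite{MNT}. It also follows from the logarithmic Brunn-Minkowski inequality, of which a proof is presented in \cite{OAI}. Our contribution is the direct proof by iterated means, which does not rely on these results. Its ingredients have the following precedents. Schechtman, Schlumprecht and Zinn \cite{SSZ} rotated $K\times L$ by $45^\circ$ and applied log-concavity to the sections. The same rotation underlies the doubling arguments of Lieb \cite{lieb} and, for even log-concave functions, of Nakamura and Tsuji \cite{NT}. Replacing each section by half of its difference body is the fiber symmetrization that goes back to McMullen \cite{mcmullen}. Gaussian mixtures were combined with the Pr\'ekopa-Leindler inequality to extend the (B)-theorem by Eskenazis, Nayar and Tkocz \cite{ENT} and by Cordero-Erausquin and Rotem \cite{CR20}.

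The whole proof is in Section \ref{sec:BM}. The reverse isoperimetric inequality of \cite{SZ} is independent of Theorem \ref{thm:BM} and is not treated here.

\section{Brunn-Minkowski inequality for dual quermassintegrals}\label{sec:BM}

The one result we quote is the classical Brunn-Minkowski inequality \cite[Theorem 7.1.1]{schneider}: non-empty compact convex sets $A,A'\subseteq\rn$ satisfy
\[
\Vol(A+A')^{\frac1n}\ge\Vol(A)^{\frac1n}+\Vol(A')^{\frac1n},
\]
and when both have interior points, equality holds exactly when they are homothetic.

We write $h_K$ for the support function of $K$. For $a,b>0$, let $\gamma_a$ be the (unnormalized) measure on $\rn$ with density $e^{-a|x|^2}$, and let $\gamma_{a,b}=\gamma_a\otimes\gamma_b$. Every compact convex set $A\subseteq\rn$ satisfies
\begin{equation}\label{eq:diff}
\gamma_a(A+z)\le\gamma_a\big(\tfrac12(A-A)\big),\qquad z\in\rn .
\end{equation}
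Indeed, the right side does not change when $A$ is translated, so we may take $z=0$. If $B$ is a ball centered at the origin, then $\frac12(A-A)\cap B$ contains $\frac12(A\cap B)-\frac12(A\cap B)$, so its volume is at least $\Vol(A\cap B)$ by the Brunn-Minkowski inequality. The superlevel sets of $e^{-a|x|^2}$ are such balls, and integrating over the levels gives \eqref{eq:diff}.

We use two orthogonal involutions of $\rn\times\rn$,
\[
\sigma(x,y)=(y,x),\qquad H(u,v)=\Big(\frac{u+v}{\sqrt2},\frac{u-v}{\sqrt2}\Big).
\]
They satisfy $\sigma H(u,v)=H(u,-v)$. For $C\subseteq\rn\times\rn$ and $u\in\rn$, let
\[
C_u=\{v\in\rn: H(u,v)\in C\}
\]
be the section of $HC$ over $u$.

\begin{lem}\label{lem:step}
Let $C,D\subseteq\rn\times\rn$ be convex bodies with $\frac12(C+\sigma C)\subseteq D$. Then for all $a,b>0$,
\[
\gamma_{a,b}(C)\le\gamma_{a',b'}(HD),\qquad\text{where}\quad a'=\frac{2ab}{a+b},\quad b'=\frac{a+b}2 .
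\]
\end{lem}

\begin{proof}
If $v,w\in C_u$, then $H\big(u,\frac{v-w}2\big)=\frac12\big(H(u,v)+\sigma H(u,w)\big)\in D$. Thus $\frac12(C_u-C_u)\subseteq D_u$. Put $c=\frac{a-b}{a+b}$. For $(x,y)=H(u,v)$, completing the square gives
\[
a|x|^2+b|y|^2=\frac{a+b}2\big(|u|^2+|v|^2\big)+(a-b)\langle u,v\rangle=a'|u|^2+b'|v+cu|^2 .
\]
Hence, by Fubini's theorem and \eqref{eq:diff},
\begin{equation}\label{eq:sections}
\begin{split}
\gamma_{a,b}(C)&=\int_{\rn}\gamma_{b'}(C_u+cu)\,d\gamma_{a'}(u)\\
&\le\int_{\rn}\gamma_{b'}(D_u)\,d\gamma_{a'}(u)=\gamma_{a',b'}(HD),
\end{split}
\end{equation}
as claimed.
\end{proof}

Iterating this lemma proves \eqref{eq:intro}.

\begin{lem}\label{lem:gauss}
Let $K,L\subseteq\rn$ be origin-symmetric convex bodies and let $M=\frac12(K+L)$. Then for all $a,b>0$,
\[
\gamma_a(K)\,\gamma_b(L)\le\gamma_{\sqrt{ab}}(M)^2 ,
\]
and the inequality is strict if $K\ne L$.
\end{lem}

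\begin{proof}
Set $(a_0,b_0)=(a,b)$ and $(a_{k+1},b_{k+1})=(a_k',b_k')$. Since $a_kb_k=ab$ and
\[
|a_{k+1}-b_{k+1}|=\frac{(a_k-b_k)^2}{2(a_k+b_k)}\le\frac12|a_k-b_k|,
\]
both sequences converge to $\sqrt{ab}$.

Let $C=K\times L$ and $D=M\times M$, so that $\frac12(C+\sigma C)=D$. The body $D$ is invariant under $\sigma$. Because $M=-M$, so is
\[
HD=\{(u,v): u+v\in\sqrt2M,\ u-v\in\sqrt2M\}.
\]
We may therefore apply Lemma \ref{lem:step} to the pair $(C,D)$, and then alternately to the pairs $(HD,HD)$ and $(D,D)$. As $H^2$ is the identity, this gives
\begin{equation}\label{eq:chain}
\gamma_{a,b}(C)\le\gamma_{a_1,b_1}(HD)\le\gamma_{a_2,b_2}(D)\le\gamma_{a_3,b_3}(HD)\le\gamma_{a_4,b_4}(D)\le\cdots .
\end{equation}
The first term is $\gamma_a(K)\gamma_b(L)$, and the terms $\gamma_{a_{2k},b_{2k}}(D)=\gamma_{a_{2k}}(M)\gamma_{b_{2k}}(M)$ converge to $\gamma_{\sqrt{ab}}(M)^2$. This proves the inequality.

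Suppose now that $K\neq L$. Then $K\cap L$ is a proper subset of $M$, since $h_{K\cap L}\le\min(h_K,h_L)<h_M$ in any direction in which $h_K\ne h_L$. Both sets are convex bodies, so
\[
\gamma_{b'}\big(\sqrt2(K\cap L)\big)<\gamma_{b'}\big(\sqrt2M\big).
\]
We have $C_u=(\sqrt2K-u)\cap(\sqrt2L+u)$ and $D_u=(\sqrt2M-u)\cap(\sqrt2M+u)$, and the boundary of a convex body is a null set. By dominated convergence, the two sides of the last inequality are therefore the limits, as $u\to0$, of the two integrands in \eqref{eq:sections}. So the inequality between these integrands is strict in a neighborhood of $u=0$, and the first inequality in \eqref{eq:chain} is strict.
\end{proof}

It remains to integrate over the parameter of the Gaussian.

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Dilates give equality by homogeneity. The case $q=n$ is the classical inequality, since homothetic origin-symmetric bodies are dilates. Let $0<q<n$ and $p=\frac{n-q}2$. For $x\neq0$ we have $\Gamma(p)|x|^{q-n}=\int_\R e^{ps}e^{-e^s|x|^2}ds$, so \eqref{eq:def} and Tonelli's theorem give
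\[
\wt V_q(K)=\int_\R f_K(s)\,ds,\qquad f_K(s)=\frac{q}{n\Gamma(p)}\,e^{ps}\,\gamma_{e^s}(K).
\]
The function $f_K$ is positive, continuous and integrable.

Let $K\ne L$ and $M=\frac12(K+L)$. By Lemma \ref{lem:gauss},
\[
f_M\Big(\frac{s+t}2\Big)>\sqrt{f_K(s)f_L(t)},\qquad s,t\in\R .
\]
We repeat the usual proof of the one-dimensional Pr\'ekopa-Leindler inequality, to see that it preserves strictness. Define increasing $C^1$ bijections $s,t:(0,1)\to\R$ by $\int_{-\infty}^{s(\tau)}f_K=\tau\wt V_q(K)$ and $\int_{-\infty}^{t(\tau)}f_L=\tau\wt V_q(L)$. Then $f_K(s)s'=\wt V_q(K)$ and $f_L(t)t'=\wt V_q(L)$. Since $\frac{s'+t'}2\ge\sqrt{s't'}$,
\begin{equation}\label{eq:mid}
\begin{split}
\wt V_q(M)&=\int_0^1f_M\Big(\frac{s+t}2\Big)\frac{s'+t'}2\,d\tau\\
&>\int_0^1\sqrt{f_K(s)s'\,f_L(t)t'}\,d\tau=\sqrt{\wt V_q(K)\wt V_q(L)} .
\end{split}
\end{equation}
This holds for any two distinct origin-symmetric convex bodies.

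We finish with the standard normalization. Suppose that $K$ and $L$ are not dilates, and put $\alpha=\wt V_q(K)^{1/q}$ and $\beta=\wt V_q(L)^{1/q}$. The bodies
\[
K_\lambda=(1-\lambda)\alpha^{-1}K+\lambda\beta^{-1}L,\qquad 0\le\lambda\le1,
\]
are pairwise distinct, and $\phi(\lambda)=\wt V_q(K_\lambda)$ satisfies $\phi(0)=\phi(1)=1$. The function $\phi$ is continuous, because $\wt V_q$ is monotone and homogeneous and $h_{K_\lambda}/h_{K_{\lambda_0}}\to1$ uniformly on $\sn$ as $\lambda\to\lambda_0$. For $0<\lambda<1$ and small $\varepsilon>0$, \eqref{eq:mid} gives $\phi(\lambda)^2>\phi(\lambda-\varepsilon)\phi(\lambda+\varepsilon)$. So $\phi$ attains its minimum only at the endpoints, that is, $\phi>1$ on $(0,1)$. Consequently
\[
\wt V_q(K+L)=(\alpha+\beta)^q\,\phi\Big(\frac{\beta}{\alpha+\beta}\Big)>(\alpha+\beta)^q,
\]
which is \eqref{eq:BM} with strict inequality.
\end{proof}

\section{Problems}

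We close with two questions about the reach of the method. The chain \eqref{eq:chain} uses the symmetry of $M$, but not that of $K$ or $L$. Thus, for $0<q<n$, the inequality $\wt V_q\big(\frac12(K+L)\big)^2\ge\wt V_q(K)\wt V_q(L)$ holds for any two convex bodies whose sum is origin-symmetric. The final normalization does not preserve this hypothesis, which leaves the following variant of a question in \cite{SZ} about non-symmetric bodies.

\begin{prob}
For $1<q<n$, is the origin-symmetry of $K+L$ alone enough for \eqref{eq:BM}?
\end{prob}

For $q>n$ the density $|x|^{q-n}$ is no longer a mixture of Gaussians. Li, Wan and Zhang \cite{LWZ} showed that \eqref{eq:BM} fails for $q>n+2$, and Hu \cite{hu} proved it for $n<q\le n+2$ by way of weighted Poincar\'e inequalities.

\begin{prob}
Can a symmetrization of $K\times L$ prove \eqref{eq:BM} in the whole range $0<q\le n+2$ at once?
\end{prob}

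\end{document}
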